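\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{Reversed Hardy-Littlewood-Sobolev inequality on convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the sharp reversed Hardy-Littlewood-Sobolev inequality from the sphere to all convex hypersurfaces. For $n\ge1$, $n+2\le\alpha\le n+4$ and $p=2n/(n+\alpha)$, every convex body $K\subset\R^{n+1}$ with the origin in its interior satisfies
\[
\int_{\partial K}\int_{\partial K^\circ}f(x)(2-2x\cdot y)^{\frac{\alpha-n}2}g(y)\,d\Omega_{K^\circ}d\Omega_K\ge N^*(n,\alpha)\|f\|_{L^p}\|g\|_{L^p}
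\]
for all $f,g\ge0$. Here $K^\circ$ is the polar body, $\Omega$ is the affine surface area measure, and $N^*(n,\alpha)$ is the best constant of the round sphere. Equality occurs only on ellipsoids, and all extremal functions are found. For every $\alpha>n$ the inequality holds with an explicit constant independent of $K$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\alpha>n\ge1$ and $p=2n/(n+\alpha)$. The sharp reversed Hardy-Littlewood-Sobolev (HLS) inequality of Dou and Zhu \cite{DZ} (see also Beckner \cite{Be} and Ng\^o and Nguyen \cite{NN}) reads
\begin{equation}\label{DZ}
\int_{\Sn}\int_{\Sn}f(\xi)|\xi-\eta|^{\alpha-n}g(\eta)\,dS_\xi dS_\eta\ge N^*(n,\alpha)\|f\|_{L^p(\Sn)}\|g\|_{L^p(\Sn)}
\end{equation}
for nonnegative $f,g$, where
\[
N^*(n,\alpha)=\pi^{\frac{n-\alpha}2}\frac{\Gamma(\alpha/2)}{\Gamma((n+\alpha)/2)}\Big(\frac{\Gamma(n/2)}{\Gamma(n)}\Big)^{-\alpha/n}.
\]
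It continues Lieb's inequality \cite{Li} to kernels that grow with the distance. Two ways of going beyond Lieb's theorem are named in \cite{DZ}: changing the sign of the exponent, and changing the underlying manifold. In the second direction, explicit sharp constants are known on some highly symmetric spaces, such as the Heisenberg group \cite{FL}. On general compact manifolds there is an existence theory for extremal functions, due to Han and Zhu \cite{HZ}, but no formula for the constant.

We show that, in a range of $\alpha$, inequality \eqref{DZ} holds with the same constant on \emph{every} convex hypersurface. The starting point is the identity $|\xi-\eta|^2=2-2\xi\cdot\eta$. Its right side stays nonnegative when the two spheres are replaced by the boundaries of a convex body and its polar.

Let $K\subset\R^{n+1}$ be a convex body with the origin in its interior, and let
\[
K^\circ=\{y\,:\,x\cdot y\le1\ \text{for all }x\in K\}.
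\]
By Alexandrov's theorem, the Gauss curvature $\mathcal K$ of $\partial K$ exists almost everywhere. Blaschke's affine surface area measure is $d\Omega_K=\mathcal K^{1/(n+2)}dS$. For nonnegative $f\in L^p(\Omega_K)$ and $g\in L^p(\Omega_{K^\circ})$, put
\[
J_\alpha(f,g)=\int_{\partial K}\int_{\partial K^\circ}f(x)(2-2x\cdot y)^{\frac{\alpha-n}2}g(y)\,d\Omega_{K^\circ}(y)\,d\Omega_K(x).
\]
For the unit ball this is the left side of \eqref{DZ}. Our first result is a bound that is uniform in $K$. No smoothness or symmetry is assumed.

\begin{thm}\label{rough}
Let $\alpha>n\ge1$. For every $K$ and all $f,g$ as above,
\[
J_\alpha(f,g)\ge 2^{\frac{\alpha-n}2}|\Sn|^{\frac{n-\alpha}n}(n+2)^{-1/p}\,\|f\|_{L^p(\Omega_K)}\|g\|_{L^p(\Omega_{K^\circ})}.
\]
\end{thm}

The main result is the sharp form.

\begin{thm}\label{sharp}
Let $n\ge1$ and $n+2\le\alpha\le n+4$. For every $K$ and all $f,g$ as above,
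\begin{equation}\label{main}
J_\alpha(f,g)\ge N^*(n,\alpha)\,\|f\|_{L^p(\Omega_K)}\|g\|_{L^p(\Omega_{K^\circ})}.
\end{equation}
For nonzero $f,g$, equality holds if and only if $K$ is an ellipsoid and
\begin{equation}\label{ext}
f(x)=c_1(1-x\cdot a)^{-\frac{n+\alpha}2},\qquad g(y)=c_2(1-z\cdot y)^{-\frac{n+\alpha}2}.
\end{equation}
Here $c_1,c_2>0$, $z$ is an interior point of $K$, and $\{x\cdot a=1\}$ is the polar hyperplane of $z$ with respect to the quadric $\partial K$ (with $a=0$ if $z$ is the center).

Moreover, $N^*(n,\alpha)$ is the best constant for each $K$ whose boundary is $C^2$ with positive curvature near at least one point.
\end{thm}

Thus all smooth, positively curved convex hypersurfaces have the same best constant, and ellipsoids are the only ones on which it is attained.

There is also a version on $\R^n$. Let $\varphi:\R^n\to\R\cup\{+\infty\}$ be convex and lower semicontinuous, with Legendre transform $\varphi^*$. Assume that the domains of both functions have nonempty interior. On the interior of the domain of $\varphi$, set $d\Omega_\varphi=(\det\nabla^2\varphi)^{1/(n+2)}dx$.

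\begin{cor}\label{breg}
Let $n\ge 1$ and $n+2\le\alpha\le n+4$. For all nonnegative $f\in L^p(\Omega_\varphi)$ and $g\in L^p(\Omega_{\varphi^*})$,
\begin{multline*}
\iint f(x)\big(2\varphi(x)+2\varphi^*(y)-2x\cdot y\big)^{\frac{\alpha-n}2}g(y)\,d\Omega_\varphi(x)\,d\Omega_{\varphi^*}(y)\\
\ge N^*(n,\alpha)\|f\|_{L^p(\Omega_\varphi)}\|g\|_{L^p(\Omega_{\varphi^*})}.
\end{multline*}
Equality holds for some nonzero $f,g$ if and only if $\varphi$ is a quadratic polynomial.
\end{cor}

The choice $\varphi=|x|^2/2$ gives the Euclidean inequality of \cite{DZ}.

The closest earlier results in affine geometry are of a different kind. Haddad and Ludwig \cite{HL} strengthened the HLS inequality and its reversed form to affine invariant inequalities for functions on flat $\R^n$. The inequalities of Lutwak and Zhang \cite{LZ} concern the homogeneous kernel $|x\cdot y|^\lambda$. A negative power of $1-x\cdot y$ is the volume density of Funk geometry, whose projective invariance was studied by Faifman \cite{Fa}.

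\smallskip

Here is the plan of the proof. The arguments in \cite{DZ} use rearrangement and the method of moving spheres, and neither is available on a general hypersurface. What remains of the conformal symmetry is projective invariance, which changes $K$ along with $f$ and $g$. In the spirit of Hersch's normalization \cite{He}, we use it to put both the barycenter of $f$ and the centroid of $K$ at the origin. The linear part of the kernel then drops out, and the Blaschke-Santal\'o inequality applies. This already settles $\alpha=n+2$.

For larger $\alpha$, we write the nonlinear part of the kernel as a positive superposition of exponential kernels on $\R^{n+1}\times\R^{n+1}$. To each of these we apply the Laplace transform inequality of Nakamura and Tsuji \cite{NT}, in the non-even form due to Cordero-Erausquin, Fradelizi and Langharst \cite{CFL}. The resulting bound is exact on the sphere, but its error terms involve entropies, which $L^p$ norms with $p<1$ do not control. A truncation removes this difficulty. Inequality \eqref{DZ} is not used, so we also obtain a new proof of it in this range.

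We expect \eqref{main} to hold for all $\alpha>n$, but we prove it only for $n+2\le\alpha\le n+4$. Remark \ref{range} explains where the restriction enters.

Section 2 establishes the projective invariance and Theorem \ref{rough}. Section 3 contains the proofs of Theorem \ref{sharp} and Corollary \ref{breg}.

\section{Reversed HLS inequality on convex hypersurfaces}
From now on,
\[
d=n+1,\qquad \kappa=\frac{\alpha-n}2,\qquad\text{so that}\quad \frac1p=1+\frac\kappa n .
\]
We normalize the measure by $\omega_K=\Omega_K/|\Sn|$, write $\|\cdot\|_p$ for $L^p$ norms with respect to $\omega_K$ or $\omega_{K^\circ}$, and set
\[
T(f,g)=\iint f(x)(1-x\cdot y)^\kappa g(y)\,d\omega_K(x)\,d\omega_{K^\circ}(y).
\]
For independent, uniformly distributed $\xi,\eta\in\Sn$, let
\begin{equation}\label{Nk}
N_\kappa=\E(1-\xi\cdot\eta)^\kappa=2^\kappa\,\frac{\Gamma(n/2+\kappa)\Gamma(n)}{\Gamma(n/2)\Gamma(n+\kappa)}.
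\end{equation}
Then $N^*(n,\alpha)=2^\kappa|\Sn|^{-2\kappa/n}N_\kappa$. Hence Theorem \ref{rough} and inequality \eqref{main} become, respectively,
\[
T(f,g)\ge(n+2)^{-1/p}\|f\|_p\|g\|_p\qquad\text{and}\qquad T(f,g)\ge N_\kappa\|f\|_p\|g\|_p .
\]

\subsection{Some basic inequalities}
Let $v(K)$ be the volume $|K|$ divided by the volume of the unit ball, and let $\nu$ be the outer unit normal. The cone measure $d\sigma_K=(d|K|)^{-1}(x\cdot\nu)\,dS$ is a probability measure on $\partial K$. In the coordinates $X=sx$, with $s>0$ and $x\in\partial K$,
\begin{equation}\label{polar}
dX=|\Sn|\,v(K)\,s^n\,ds\,d\sigma_K(x).
\end{equation}
The intersection of $K$ with a supporting hyperplane is $\omega_K$-null, because $\mathcal K=0$ almost everywhere on it.

We quote two known results.

\begin{lm}[Blaschke-Santal\'o inequality; see \cite{Pe,MP}]\label{BS}
If $K$ or $K^\circ$ has its centroid at the origin, then $v(K)v(K^\circ)\le1$. Equality holds only for ellipsoids centered at the origin.
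\end{lm}

\begin{lm}[{\cite[Theorem 1.1]{CFL}}]\label{Lap}
Let $0<\tau<1$, $\tau'=\tau/(\tau-1)$ and $LU(Y)=\int_{\R^d}U(X)e^{X\cdot Y}dX$. Among nonzero, nonnegative $U\in L^\tau(\R^d)$ with $\int XU^\tau dX=0$, the quotient $\|LU\|_{L^{\tau'}}/\|U\|_{L^\tau}$ is minimized by centered Gaussians.
\end{lm}

Let $\gamma$ be the standard Gaussian density on $\R^d$, let $0<\rho<1$, and take $\tau=1-\rho^2$. Lemma \ref{Lap}, a dilation and the reversed H\"older inequality give
\begin{equation}\label{bil}
\iint U(X)W(Y)e^{\rho X\cdot Y}dXdY\ge\tau^{-d/2}\,\frac{\|U\|_{L^\tau}\|W\|_{L^\tau}}{\|\gamma\|_{L^\tau}^2}
\end{equation}
for nonnegative $U,W\in L^\tau$ such that $U^\tau$ has barycenter $0$. The constant is identified by taking $U=W=\gamma$. For this choice both steps are equalities, and the left side equals $\tau^{-d/2}$.

Next we compare $\omega_K$ with $\sigma_K$. This is a weighted form of a standard estimate for affine surface area, cf. \cite{Lu,Hu}. Define $r\in(0,1)$ and $c_K$ by
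\begin{equation}\label{r}
\frac1r=1+\frac{\kappa(n+1)}{n(n+2)},\qquad c_K=v(K)^{\frac{n+1}{n+2}}v(K^\circ)^{\frac1{n+2}} .
\end{equation}
Note that $c_Kc_{K^\circ}=v(K)v(K^\circ)$.

\begin{lm}\label{hold}
We have $\omega_K(\partial K)\le c_K$. If $f\,d\omega_K=\phi\,d\sigma_K$, then
\[
\|f\|_p\le c_K^{\kappa/n}\Big(\int\phi^r\,d\sigma_K\Big)^{1/r}.
\]
\end{lm}
\begin{proof}
Put $w=\frac{v(K)}{v(K^\circ)}\,\mathcal K\,(x\cdot\nu)^{-n-2}$. Then $d\omega_K=c_Kw^{1/(n+2)}d\sigma_K$. The measure $\mathcal K\,dS$ is the absolutely continuous part of the Gauss curvature measure of $K$ (see \cite{Hu}). Therefore, with $h_K$ the support function,
\[
\int w\,d\sigma_K=\frac1{d|K^\circ|}\int_{\partial K}\frac{\mathcal K\,dS}{(x\cdot\nu)^{d}}\le\frac1{d|K^\circ|}\int_{\Sn}h_K^{-d}\,dS=1 .
\]
The first claim follows from Jensen's inequality. Since $\frac pr+\frac{1-p}{n+2}=1$, H\"older's inequality gives
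\[
\int f^pd\omega_K=c_K^{1-p}\int\phi^pw^{\frac{1-p}{n+2}}d\sigma_K\le c_K^{1-p}\Big(\int\phi^rd\sigma_K\Big)^{p/r}.\qedhere
\]
\end{proof}

\subsection{Projective invariance}\label{proj}
Let $\C\subset\R^{n+2}$ be a closed convex cone that has interior points and contains no line. Its dual cone is $\C^*=\{Y:\langle X,Y\rangle\ge0\text{ for all }X\in\C\}$. A \emph{section} of $\partial\C$ is its intersection with a hyperplane that misses the origin. A section is locally a convex graph $X(u)$, $u\in\R^n$, and we give it the measure
\begin{equation}\label{aff}
d\Omega=\Big|\det\Big(\det(X,\partial_1X,\dots,\partial_nX,\partial_{ij}X)\Big)_{i,j=1}^n\Big|^{\frac1{n+2}}du .
\end{equation}
For $X=(1,u,\varphi(u))$ this is $(\det\nabla^2\varphi)^{1/(n+2)}du$, the affine surface area measure of the graph of $\varphi$.

\begin{lm}\label{inv}
The measure \eqref{aff} does not depend on the parametrization. If $X\mapsto\lambda(X)X$, $\lambda>0$, is the radial projection of part of one section into another, then it carries $\lambda^n\,d\Omega$ to the measure of the second section.
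\end{lm}
\begin{proof}
A change of parameters with Jacobian $J$ multiplies the inner determinants by $J$ and transforms the matrix they form as a bilinear form. The outer determinant therefore gains the factor $J^{n+2}$. Replacing $X$ by $\lambda X$ multiplies each inner determinant by $\lambda^{n+2}$, because the terms containing derivatives of $\lambda$ lie in the span of $X,\partial_1X,\dots,\partial_nX$. The density therefore gains the factor $\lambda^n$.

These computations involve only second order Taylor expansions at a point. The radial projection is the restriction of a smooth diffeomorphism between open subsets of the two hyperplanes. So the changes of parameters are locally bi-Lipschitz, and have such expansions wherever $X$ does, that is, almost everywhere.
\end{proof}

Regard $f$ and $g$ as functions on $\partial\C$ and $\partial\C^*$ that are homogeneous of degree $-(n+\kappa)$. By Lemma \ref{inv}, the measures
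\[
f^p\,d\Omega,\qquad g^p\,d\Omega,\qquad f(X)\langle X,Y\rangle^\kappa g(Y)\,d\Omega(X)\,d\Omega(Y)
\]
do not depend on the choice of sections. A linear change of coordinates in $\R^{n+2}$ multiplies the measures on $\partial\C$ and $\partial\C^*$ by reciprocal constants, so it does not affect our inequalities either.

In suitable coordinates, $\C$ is the cone over $\{(1,x):x\in K\}$ for some body $K$ as above. Then $\C^*$ is the cone over $\{(1,-y):y\in K^\circ\}$, and the pairing of these two points is $1-x\cdot y$. It follows that the following two moves preserve $T(f,g)$, $\|f\|_p$ and $\|g\|_p$.

\begin{itemize}
\item[(M1)] For $a$ in the interior of $K^\circ$, translate $K^\circ$ and $g$ by $-a$, and replace $K$ by its image $(K^\circ-a)^\circ$ under $x\mapsto x/(1-x\cdot a)$. The new measures $f^pd\omega$ and $f\,d\omega$ are the images of $f^pd\omega_K$ and $(1-x\cdot a)^\kappa f\,d\omega_K$, respectively.
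\item[(M2)] For $z$ in the interior of $K$, translate $K$ and $f$ by $-z$, and transform $K^\circ$ and $g$ in the corresponding way.
\end{itemize}

\subsection{The rough inequality}
\begin{proof}[Proof of Theorem \ref{rough}]
We may assume $\|f\|_p=\|g\|_p=1$. Put $d\mu=f^pd\omega_K$. By Rado's centerpoint theorem \cite{Ra}, there is a point $z$ such that every closed half-space containing $z$ has $\mu$-measure at least $1/(n+2)$. Since faces of $K$ are $\mu$-null, $z$ is interior to $K$. By (M2) we may take $z=0$.

Now apply (M1) with $a$ the centroid of $K^\circ$. This moves points of $\partial K$ radially, so half-spaces bounded by a hyperplane through the origin keep their measure. By Lemmas \ref{BS} and \ref{hold}, we now have $\omega_K(\partial K)\,\omega_{K^\circ}(\partial K^\circ)\le1$.

For each $y\in\partial K^\circ$, H\"older's inequality gives
\[
\int f(x)(1-x\cdot y)^\kappa d\omega_K\ge\int_{\{x\cdot y\le0\}}f\,d\omega_K\ge(n+2)^{-1/p}\,\omega_K(\partial K)^{-\kappa/n}.
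\]
Likewise $\int g\,d\omega_{K^\circ}\ge\omega_{K^\circ}(\partial K^\circ)^{-\kappa/n}$. Hence $T(f,g)\ge(n+2)^{-1/p}$.
\end{proof}

\section{Sharp inequality and classification of extremal functions}
In this section $1\le\kappa\le2$. We write $N=N_\kappa$ and
\[
k(t)=(1-t)^\kappa-1+\kappa t\quad(t\le1),\qquad B=\kappa(N_\kappa-N_{\kappa-1}).
\]
If $\kappa>1$, then $k(t)>0$ for $t\ne0$, and $N>1$.

\subsection{A Gaussian representation of the kernel}
Let $R,R'$ be the lengths of two independent standard Gaussian vectors in $\R^d$, and put
\[
E_j=(\E R^j)^2=2^j\,\Gamma\big(\tfrac{d+j}2\big)^2\big/\,\Gamma\big(\tfrac d2\big)^2 .
\]

\begin{lm}\label{rep}
Let $1<\kappa<2$. There is a positive measure $m$ on $(0,1)$ such that
\begin{equation}\label{mix}
k(t)=\int_0^1\E\big[e^{\rho RR't}-1-\rho RR't\big]\,dm(\rho)\qquad\text{for all }t\le1 .
\end{equation}
With $\tau=1-\rho^2$, it satisfies
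\begin{gather}
\int(\tau^{-d/2}-1)\,dm=N-1,\qquad \int\rho^2\tau^{-d/2-1}dm=\frac Bd,\label{m1}\\
0\le E_1\int\rho\,(\tau^{-d/2-1}-1)\,dm\le B-\kappa(N-1).\label{m2}
\end{gather}
\end{lm}
\begin{proof}
For $|t|\le1$,
\[
k(t)=\sum_{j\ge2}\frac{\Gamma(j-\kappa)}{\Gamma(-\kappa)\,j!}\,t^j .
\]
The coefficients are positive and summable. So \eqref{mix} holds for $|t|\le1$ if $m$ has the moments
\[
m_j=\int\rho^jdm=\frac{\Gamma(j-\kappa)}{\Gamma(-\kappa)E_j},\qquad j\ge2 .
\]
By the duplication formula, there is $c>0$, independent of $j$, such that
\[
m_j=c\int_0^1u^{\frac{j-\kappa}2-1}(1-u)^{\frac{d+\kappa}2-1}du\int_0^1w^{\frac{j-\kappa+1}2-1}(1-w)^{\frac{d+\kappa-1}2-1}dw .
\]
We therefore take $m$ to be the image, under $(u,w)\mapsto\sqrt{uw}$, of the measure
\[
c\,u^{-\frac\kappa2-1}(1-u)^{\frac{d+\kappa}2-1}w^{-\frac{\kappa+1}2}(1-w)^{\frac{d+\kappa-3}2}du\,dw .
\]

To reach $t<-1$, note that for $0<t_0<1$ and $\operatorname{Re}t\le t_0$,
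\[
|e^{\rho RR't}-1-\rho RR't|\le\tfrac12|t|^2(\rho RR')^2e^{\rho RR't_0}.
\]
The right side has integral $\frac12|t|^2k''(t_0)<\infty$. Thus both sides of \eqref{mix} are holomorphic in $\{\operatorname{Re}t<1\}$, and they agree there.

If $\xi,\eta$ are uniform on $\Sn$ and all variables are independent, then $R\xi$ and $R'\eta$ are standard Gaussian vectors. Inserting $t=s\,\xi\cdot\eta$ in \eqref{mix} gives
\[
\E(1-s\,\xi\cdot\eta)^\kappa=1+\int\big[(1-s^2\rho^2)^{-d/2}-1\big]dm,\qquad0\le s\le1 .
\]
The value and the left derivative at $s=1$ give \eqref{m1}.

Finally, write $\tau^{-d/2}=\sum_{j\ge0}b_j\rho^{2j}$, so that $\tau^{-d/2-1}=\sum_{j\ge0}\frac{d+2j}db_j\rho^{2j}$. We have
\[
\frac{E_{2j+1}}{E_1E_{2j}}=\prod_{i=0}^{j-1}\Big(\frac{d+2i+1}{d+2i}\Big)^2\ge\prod_{i=0}^{j-1}\frac{d+2i+2}{d+2i}=\frac{d+2j}d .
\]
Since $m_{2j+1}=(2j-\kappa)m_{2j}E_{2j}/E_{2j+1}$, the middle term of \eqref{m2} is
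\[
E_1\sum_{j\ge1}\frac{d+2j}d\,b_jm_{2j+1}\le\sum_{j\ge1}(2j-\kappa)b_jm_{2j}=B-\kappa(N-1),
\]
where the last equality is \eqref{m1}.
\end{proof}

\subsection{An entropy estimate}
\begin{prop}\label{ent}
Let $1<\kappa\le2$. Let $x\in\partial K$ and $y\in\partial K^\circ$ be independent random points with bounded densities $\phi$ and $\psi$ with respect to $\sigma_K$ and $\sigma_{K^\circ}$. Let $\bar x,\bar y$ be their means, and put
\[
\Delta=\int\phi\log\phi\,d\sigma_K+\int\psi\log\psi\,d\sigma_{K^\circ}-\log\big(v(K)v(K^\circ)\big).
\]
Then $C_0:=B-\kappa(N-1)\ge0$, and
\begin{equation}\label{entineq}
\E\,k(x\cdot y)\ge N-1-\frac Bd\,\Delta-C_0\max(-\bar x\cdot\bar y,0).
\end{equation}
\end{prop}
\begin{proof}
All terms are continuous in $\kappa$, so we may assume $\kappa<2$. Then $C_0\ge0$ by \eqref{m2}. Fix $\rho\in(0,1)$, put $\tau=1-\rho^2$, and take $R,R'$ independent of $x,y$.

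Let $U,W$ be the densities of $Rx$ and $R'y$ on $\R^d$. Let $\tilde U,\tilde W$ be the densities of $\tau^{-1/2}Rx$ and $\tau^{-1/2}R'y$, whose means are
\[
X_*=(E_1/\tau)^{1/2}\,\bar x,\qquad Y_*=(E_1/\tau)^{1/2}\,\bar y .
\]
By \eqref{polar}, for $s>0$ and $x\in\partial K$,
\[
U(sx)=\frac{\phi(x)}{v(K)}(2\pi)^{-d/2}e^{-s^2/2},\qquad \tilde U(sx)=\frac{\phi(x)}{v(K)}\Big(\frac\tau{2\pi}\Big)^{d/2}e^{-\tau s^2/2}.
\]
Thus $U^\tau/\tilde U=(\phi/v(K))^{-\rho^2}\|\gamma\|_{L^\tau}^\tau$ wherever $\phi>0$. For any affine function $\ell$, Jensen's inequality with respect to $\tilde U\,dX$ yields
\begin{equation}\label{jen}
\log\frac{\|Ue^\ell\|_{L^\tau}}{\|\gamma\|_{L^\tau}}\ge\ell(X_*)-\frac{\rho^2}\tau\Big(\int\phi\log\phi\,d\sigma_K-\log v(K)\Big).
\end{equation}
The same estimate holds for $W$, with $Y_*$, $\psi$ and $K^\circ$.

Let $Z$ be the barycenter of $(Ue^{\rho X\cdot Y_*})^\tau$, which exists because $U$ has Gaussian decay. Write
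\[
X\cdot Y=(X-Z)\cdot(Y-Y_*)+X\cdot Y_*+Z\cdot(Y-Y_*).
\]
Apply \eqref{bil}, in the variables $X-Z$ and $Y-Y_*$, to $Ue^{\rho X\cdot Y_*}$ and $We^{\rho Z\cdot(Y-Y_*)}$. Together with \eqref{jen}, this gives
\[
\E\,e^{\rho RR'x\cdot y}\ge\tau^{-d/2}\exp\Big(-\frac{\rho^2}\tau\Delta+\frac\rho\tau E_1\,\bar x\cdot\bar y\Big).
\]
Using $e^s\ge1+s$, we obtain
\begin{multline*}
\E\big[e^{\rho RR'x\cdot y}-1-\rho RR'x\cdot y\big]\\
\ge(\tau^{-d/2}-1)-\rho^2\tau^{-d/2-1}\Delta+E_1\rho\,(\tau^{-d/2-1}-1)\,\bar x\cdot\bar y .
\end{multline*}
Integrate against $m$ and use Lemma \ref{rep}. Tonelli's theorem applies because the integrand in \eqref{mix} is nonnegative.
\end{proof}

\subsection{The sharp inequality}
The next lemma compares truncated entropies with $L^r$ norms, where $r$ is given by \eqref{r}. For $1<\kappa\le2$, put
\[
\beta=\frac Bd,\qquad A=N-1+C_0=B-(\kappa-1)(N-1),\qquad M=e^{A/\beta}.
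\]
Then $0<A\le B$ and $M>1$. For $u\ge0$, define
\begin{gather*}
H(u)=u\log u-u+1,\qquad h(u)=u-1-\frac{u^r-1}r,\\
P(u)=\beta H(\min(u,M))+A\max(u-M,0).
\end{gather*}
The function $h$ is positive except at $u=1$.

\begin{lm}\label{calc}
For $n\ge1$ and $1<\kappa\le2$, we have $P\le\sqrt N\,h$ and $\beta\le\sqrt N\,\kappa/n$.
\end{lm}
\begin{proof}
\emph{Step 1.} We claim that
\begin{equation}\label{key}
\Big(\frac\beta{1-r}\Big)^2+A\sqrt N\le N .
\end{equation}
Put $\delta=\kappa-1\in(0,1]$. Jensen's inequality gives $N_\delta\le1$, and \eqref{Nk} gives $N=\frac{n+2\delta}{n+\delta}N_\delta$. Therefore
\[
N\le\frac32,\qquad B\le\frac{\kappa\delta}{n+\delta}\le\frac\kappa d,\qquad\frac1{1-r}=1+\frac{n(n+2)}{\kappa d}.
\]

If $n\ge2$, then $\frac\beta{1-r}\le\frac2{d^2}+\frac1d\le\frac59$ and $A\le\frac23$. Hence $N-A\sqrt N\ge1-A\ge\frac13>(\frac59)^2$, which is \eqref{key}.

If $n=1$, then $B\le\delta$, and so
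\[
\frac\beta{1-r}\le\frac\delta2+\frac{3\delta}{4(1+\delta)}\le\frac78\sqrt\delta .
\]
Put $\epsilon=N-1$. Then $A\le\delta(1-\epsilon)$ and $\sqrt N\le1+\epsilon/2$, so $A\sqrt N\le\delta-\frac12\delta\epsilon(1+\epsilon)$. It remains to check that
\[
\frac{113}{64}\,\delta\le1+\epsilon+\frac12\delta\epsilon(1+\epsilon).
\]
The Taylor coefficients of $k$ are nonnegative, so the quadratic term alone gives $\epsilon\ge\frac14(\delta+\delta^2)\ge\frac12\delta^2$. The right side above is therefore at least
\[
1+\frac\delta4+\frac{3\delta^2}8+\frac{\delta^3}8+\frac{\delta^5}8\ge\max\Big(1,\,2\delta-\frac18\Big)\ge\frac{16}9\,\delta,
\]
where we used the tangent line at $\delta=1$. Since $\frac{16}9>\frac{113}{64}$, \eqref{key} follows.

\emph{Step 2.} Put $\theta=A/\sqrt N$. By \eqref{key}, we have $\theta<1$ and
\begin{equation}\label{key2}
\beta\le(1-r)\sqrt N\,\sqrt{1-\theta}.
\end{equation}
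Since $1-r<\kappa/n$, this proves the second assertion.

For the first, note that $P(1)=h(1)=0$, and
\[
P'(u)=\min(\beta\log u,A),\qquad h'(u)=1-u^{r-1}.
\]
For $0<u<1$,
\[
-\sqrt N\,h'(u)\ge\sqrt N(1-r)\log(1/u)\ge-P'(u).
\]
For $u\ge1$, we use \eqref{key2} and the elementary inequality
\begin{equation}\label{lm}
\frac{s-1}{\log s}\ge\sqrt s\qquad(s>0,\ s\ne1).
\end{equation}
They give
\[
(1-r)\log M=\frac{(1-r)A}\beta\ge\frac\theta{\sqrt{1-\theta}}\ge-\log(1-\theta),
\]
that is, $\sqrt N\,h'(M)\ge A=P'(M)$. Since $h'$ is increasing and is a concave function of $\log u$, we get $\sqrt N\,h'\ge P'$ on all of $[1,\infty)$. Integration from $u=1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of inequality \eqref{main}]
We may assume that $f,g$ are nonzero and $T(f,g)<\infty$. The function $x\mapsto\int(1-x\cdot y)^\kappa g\,d\omega_{K^\circ}$ is lower semicontinuous on $\partial K$. It is positive, because faces are null sets. It is thus bounded below by a positive constant, so $f\in L^1(\omega_K)$. In the same way $g\in L^1(\omega_{K^\circ})$.

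\emph{Step 1: normalization.} On the interior of $K^\circ$, consider
\[
a\longmapsto\frac1\kappa\log\int(1-x\cdot a)^\kappa f\,d\omega_K+\frac1{n+2}\log\int_K(1-x\cdot a)^{-n-2}dx .
\]
The first integral is continuous and positive on all of $K^\circ$. The map $x\mapsto x/(1-x\cdot a)$ has Jacobian $(1-x\cdot a)^{-n-2}$, so the second integral equals $|(K^\circ-a)^\circ|$. This tends to infinity as $a\to\partial K^\circ$. Hence there is an interior minimum point $a$, and there
\[
\frac{\int x\,(1-x\cdot a)^{\kappa-1}f\,d\omega_K}{\int(1-x\cdot a)^\kappa f\,d\omega_K}=\frac{\int_Kx\,(1-x\cdot a)^{-n-3}dx}{\int_K(1-x\cdot a)^{-n-2}dx}.
\]
This says that after the move (M1), the barycenter of $f\,d\omega_K$ coincides with the centroid of $K$. We send this point to the origin by (M2), and multiply $f$ and $g$ by constants. We then have
\[
f\,d\omega_K=\phi\,d\sigma_K,\qquad g\,d\omega_{K^\circ}=\psi\,d\sigma_{K^\circ}
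\]
with probability densities $\phi,\psi$, and by Lemma \ref{BS},
\begin{equation}\label{norm}
\int x\,\phi\,d\sigma_K=0,\qquad v:=v(K)v(K^\circ)\le1 .
\end{equation}

Define
\[
S=\int h(\phi)\,d\sigma_K+\int h(\psi)\,d\sigma_{K^\circ}-\frac\kappa n\log v\ \ge0 .
\]
We have $\frac1r\log\int\phi^r\le\frac1r(\int\phi^r-1)=-\int h(\phi)$, and likewise for $\psi$. So Lemma \ref{hold} gives
\begin{equation}\label{upper}
\|f\|_p\|g\|_p\le e^{-S}.
\end{equation}
By \eqref{norm}, the linear part of the kernel contributes nothing:
\begin{equation}\label{Tk}
T(f,g)=1+\iint k(x\cdot y)\,\phi(x)\psi(y)\,d\sigma_Kd\sigma_{K^\circ}.
\end{equation}
If $\kappa=1$, then $k=0$ and $N=1$. In this case \eqref{main} follows at once, with strict inequality unless $S=0$.

From now on let $\kappa>1$. The set $\{x\cdot y=0\}$ is null for the cone measures, so \eqref{Tk} gives $T(f,g)>1$.

\emph{Step 2: truncation.} Put
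\[
\phi_1=\min(\phi,M),\quad\psi_1=\min(\psi,M),\quad\theta_1=\int\phi_1d\sigma_K,\quad\theta_2=\int\psi_1d\sigma_{K^\circ}.
\]
Since $k\ge0$, replacing $\phi,\psi$ by $\phi_1,\psi_1$ can only decrease \eqref{Tk}. We apply Proposition \ref{ent} to $\phi_1/\theta_1$ and $\psi_1/\theta_2$, multiply by $\theta_1\theta_2$, and estimate the three terms of \eqref{entineq}.

First, $\theta_1\theta_2\ge1-(1-\theta_1)-(1-\theta_2)$.

Second, each of the three summands of $\Delta$ is nonnegative, and $-\theta_i\log\theta_i\le1-\theta_i$. Hence
\[
\theta_1\theta_2\,\Delta\le\int H(\phi_1)\,d\sigma_K+\int H(\psi_1)\,d\sigma_{K^\circ}-\log v .
\]

Third, by \eqref{norm} and $x\cdot y\le1$,
\[
-\theta_1\theta_2\,\bar x\cdot\bar y=\iint x\cdot y\,(\phi-\phi_1)(x)\,\psi_1(y)\,d\sigma_Kd\sigma_{K^\circ}\le1-\theta_1 .
\]

Now $1-\theta_1=\int\max(\phi-M,0)\,d\sigma_K$, and similarly for $\theta_2$. Collecting terms and applying Lemma \ref{calc}, we find
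\begin{equation}\label{lower}
T(f,g)\ge N-\int P(\phi)\,d\sigma_K-\int P(\psi)\,d\sigma_{K^\circ}+\beta\log v\ \ge\ N-\sqrt N\,S .
\end{equation}

\emph{Step 3: conclusion.} If $S\ge\log N$, then $T(f,g)>1\ge Ne^{-S}$. If $0<S<\log N$, then the strict convexity of the exponential, \eqref{lm} and \eqref{lower} give
\[
Ne^{-S}<N-\frac{N-1}{\log N}\,S\le N-\sqrt N\,S\le T(f,g).
\]
If $S=0$, then \eqref{lower} gives $T(f,g)\ge N$. In view of \eqref{upper}, we have $T(f,g)\ge N\|f\|_p\|g\|_p$ in all cases, with strict inequality unless $S=0$.
\end{proof}

\subsection{Extremal functions and best constant}
\begin{proof}[End of the proof of Theorem \ref{sharp}]
Suppose equality holds in \eqref{main}. After the normalization above we have $S=0$, so $v=1$ and $\phi=\psi=1$ almost everywhere. By Lemma \ref{BS}, the normalized body is an ellipsoid centered at the origin. After a linear map it is the unit ball, and $f,g$ are constant. Conversely, this configuration gives equality, by \eqref{Nk}.

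In the language of Subsection \ref{proj}, equality therefore holds exactly when $\C$ is the solid cone of a Lorentzian quadratic form, and
\[
f(X)=c_1\langle X,Y_0\rangle^{-(n+\kappa)},\qquad g(Y)=c_2\langle X_0,Y\rangle^{-(n+\kappa)},
\]
where $X_0$ is interior to $\C$ and $Y_0$ is its dual vector with respect to that form. Rescaling $X_0$ and $Y_0$ to $(1,z)$ and $(1,-a)$ gives \eqref{ext}.

Now suppose that $\partial K$ is $C^2$ with positive curvature near some point. After a linear change of coordinates in $\R^{n+2}$, the cone $\partial\C$ has the local section $(1,x,\varphi(x))$ near that point. Here $\varphi$ is $C^2$, with $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $\nabla^2\varphi(0)=I$. Its supporting hyperplanes form the local section $(\varphi^*(y),-y,1)$ of $\partial\C^*$. The function $\varphi^*$ is also $C^2$ near $0$, with the same second order expansion.

On these sections take $f(x)=f_0(x/\varepsilon)$ and $g(y)=g_0(y/\varepsilon)$, where $f_0,g_0\in C_c(\R^n)$ are nonnegative and nonzero. As $\varepsilon\to0$,
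\[
\frac{J_\alpha(f,g)}{\|f\|_{L^p(\Omega_K)}\|g\|_{L^p(\Omega_{K^\circ})}}\longrightarrow\frac{\iint f_0(x)|x-y|^{\alpha-n}g_0(y)\,dxdy}{\|f_0\|_{L^p(\R^n)}\|g_0\|_{L^p(\R^n)}} .
\]
By stereographic projection, the last quotient equals $N^*(n,\alpha)$ for $f_0=g_0=(1+|x|^2)^{-(n+\alpha)/2}$. Compactly supported cutoffs of this function come arbitrarily close to that value. So the constant cannot be improved for $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{breg}]
Let $\C$ be the closed cone generated by $\{(1,x,s):s\ge\varphi(x)\}$. The points of $\C^*$ with last coordinate $1$ are the points $(s,-y,1)$ with $s\ge\varphi^*(y)$. By the assumption on the domains, both cones have interior points, so neither contains a line.

The graphs of $\varphi$ and $\varphi^*$ lie in sections of $\partial\C$ and $\partial\C^*$. On them the measures \eqref{aff} are $\Omega_\varphi$ and $\Omega_{\varphi^*}$, and the pairing is $\varphi(x)+\varphi^*(y)-x\cdot y$. Extend $f$ and $g$ homogeneously to the rays through these graphs, and by zero to the remaining rays. The inequality is then \eqref{main}, by Subsection \ref{proj}.

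Equality forces $\C$ to be the solid cone of a Lorentzian form. The hyperplane on which the first coordinate vanishes supports $\C$ and contains the point $(0,0,1)$ of $\C$. It is therefore tangent to $\partial\C$ along the ray through this point. So the epigraph of $\varphi$ is a solid paraboloid with vertical axis, and $\varphi$ is quadratic. Conversely, if $\varphi$ is quadratic, then $\C$ is such a cone and each graph misses only one boundary ray, so the extremal functions of Theorem \ref{sharp} give equality.
\end{proof}

\begin{rem}\label{range}
The restriction $1\le\kappa\le2$ comes from the positivity of the measure $m$ in Lemma \ref{rep}. For $0<\kappa<1$ the function $k$ is nonpositive, and for $\kappa>2$ its cubic Taylor coefficient is negative. In both cases there is no representation \eqref{mix} with a positive measure.

For $\kappa>2$, Theorem \ref{sharp} still improves on Theorem \ref{rough}. Let $\mu,\mu'$ be probability densities with respect to $\omega_K,\omega_{K^\circ}$. Then $T(\mu^{1/p},\mu'^{1/p})$ is the $\kappa$-th moment of $(\mu(x)\mu'(y))^{1/n}(1-x\cdot y)$ under their product. By Jensen's inequality and the case $\kappa=2$,
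\[
T(f,g)\ge\Big(\frac{n+2}{n+1}\Big)^{\kappa/2}\|f\|_p\|g\|_p\qquad\text{for all }\kappa\ge2 .
\]
\end{rem}

\end{document}
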